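\documentclass[12pt,twoside]{amsart}
\usepackage{amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\ff}{{\mathbb F}}
\newcommand{\spinc}{{\rm Spin}^c}
\newcommand{\spinct}{\mathfrak t}
\newcommand{\spincs}{\mathfrak s}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\re{Re}

\begin{document}

\title[A short proof for determinant three]{A short proof of the characterisation of the
$\mathbf{n\langle1\rangle\oplus\langle3\rangle}$ form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Owens and Strle on characteristic vectors and covectors
of definite forms of determinant 3. Four copies of the form are glued along the tetracode. The
inequalities come from the fact that every codeword has a zero entry, and the case of equality
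from a count of unit vectors. We include a proof of Elkies' theorem on unimodular forms, so that
the argument relies only on Poisson summation and the maximum principle. It also sharpens the
resulting obstruction for rational homology spheres.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Suppose that a rational homology three-sphere $Y$ is the boundary of a smooth, compact,
negative-definite four-manifold $X$. Ozsv\'ath and Szab\'o \cite[Theorem 9.6]{ozsz} proved that
their correction terms satisfy
\begin{equation}
\label{eqn:d}
c_1(\spincs)^2+b_2(X)\le 4d(Y,\spincs|_Y)\qquad\text{for all }\spincs\in\spinc(X).
\end{equation}
To extract an obstruction that depends on $Y$ alone, one needs to know that definite forms of
every rank have short characteristic covectors. We change the sign of the form so that it is
positive-definite. In the unimodular case the answer is as follows.

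\begin{theorem}[Elkies \cite{elkies}]
\label{thm:elkies}
If every characteristic vector of a positive-definite unimodular lattice $U$ of rank $r$ has
square at least $r$, then $U\cong\zz^r$.
\end{theorem}

Owens and Strle \cite[Theorem 3.1]{det3} found the analogue for determinant 3. A nondiagonal form
of rank $n$ and determinant 3 has a characteristic vector of square less than $n+2$ or a
characteristic covector of square less than $n-\frac23$, while for the diagonal form these two
numbers are the minima. From this they obtained the following obstruction.

\begin{theorem}[\cite{det3}]
\label{thm:top}
With $X$ and $Y$ as above, assume that $H_1(Y;\zz)\cong\zz/3$, and write $\spinct_0$ for the spin
structure of $Y$. Then at least one of the inequalities
$$d(Y,\spinct_0)\ge-\frac12,\qquad \max_{\spinct\in\spinc(Y)}d(Y,\spinct)\ge\frac16$$
holds. If both are equalities, then $X$ has diagonal intersection form.
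\end{theorem}

We know of three earlier approaches to the result on forms. The proof in \cite{det3} works out how
nonunimodular theta series transform under a subgroup of the modular group, enumerates cosets to
find a fundamental domain, and estimates a quotient of theta series at each cusp. The final remark
of that paper reports a gluing argument of Elkies, which we have not seen written out. It assumes
one of the two possible linking pairings and needs a further step for the other. Later Owens and
Strle \cite{general} proved a covector bound for every determinant. They embed four copies of the
lattice in a unimodular lattice $U$ and apply Theorem \ref{thm:elkies} and a congruence modulo 8.
Most of their work is in the case that $U$ is diagonal. For determinant 3 this case uses a lemma
on quaternionic sublattices, proved with explicit Gram matrices and two counting sublemmas
\cite[Lemma 2.4]{general}.

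We use the same lattice $U$, but we keep track of the glue code. Each codeword has a zero entry,
so a characteristic vector of $U$ is made up of one characteristic vector and three characteristic
covectors of the original lattice. The identity
\begin{equation}
\label{eqn:key}
(n+2)+3\left(n-\tfrac23\right)=4n
\end{equation}
then shows that the hypothesis of Theorem \ref{thm:elkies} is met exactly, and a count of unit
vectors finishes the proof. There is no division into cases, no congruence modulo 8, no analysis
of sublattices of $\zz^{4n}$, and no nonunimodular theta series. The first step has a close
precedent in determinant 2, where Golla and Larson \cite[Theorem 2.5]{gl} glue two copies of a
lattice to bound the sum of two minima. They treat equality by a longer argument with graphs of
roots.

Section \ref{sec:elkies} recalls Elkies' proof of Theorem \ref{thm:elkies}, with only expository
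changes. Any proof of the determinant 3 theorem must use or reprove this result, which is the
special case of lattices $U\oplus\langle3\rangle$. The new argument is in Section \ref{sec:det3},
and Theorem \ref{thm:top} is deduced in Section \ref{sec:app}.

\section{Elkies' theorem}
\label{sec:elkies}

We regard a positive-definite integral form as a {\it lattice} $L$ of full rank in Euclidean
space, on which the inner product takes integer values. The dual $L'$ consists of the vectors
that pair integrally with $L$. It contains $L$ with index $\det L$. A {\it characteristic
covector} is an element $y\in L'$ such that $y\cdot x\equiv|x|^2\pmod 2$ for all $x\in L$, and it
is a {\it characteristic vector} if it lies in $L$. Since $|x|^2$ is additive modulo 2, the
characteristic covectors form a coset of $2L'$. When $\det L$ is odd, multiplying one of them by
$\det L$ gives a characteristic vector.

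Unit vectors $e\ne\pm e'$ of $L$ are orthogonal, by the Cauchy--Schwarz inequality. Orthonormal
vectors $e_1,\dots,e_k\in L$ span an orthogonal summand, since $x-\sum(x\cdot e_i)e_i\in L$ for
all $x\in L$. Thus
\begin{equation}
\label{eqn:split}
\text{a lattice with at least $2k$ unit vectors splits off $\zz^k$.}
\end{equation}

For a translate $A$ of a lattice, the series $\theta_A(z)=\sum_{x\in A}e^{\pi iz|x|^2}$ defines a
holomorphic function on the upper half-plane $H$. We need one classical fact about it.

\begin{lemma}
\label{lem:zeros}
The function $\theta_\zz$ has no zeros in $H$.
\end{lemma}

\begin{proof}
We have $\theta_\zz(z)=f(e^{\pi iz})$, where $f(q)=\sum_{k\in\zz}q^{k^2}$ for $|q|<1$. In
$f(q)f(-q)=\sum_{j,k}(-1)^kq^{j^2+k^2}$, the terms with $j+k$ odd cancel on exchanging $j$ and
$k$. Putting $(j,k)=(a+b,a-b)$ in the others gives $f(q)f(-q)=f(-q^2)^2$. A zero $q$ of $f$ would
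therefore give zeros $-q^2,-q^4,-q^8,\dots$ tending to $0$, whereas $f(0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elkies}]
Since $\theta_{\zz^r}=\theta_\zz^r$, the quotient $R=\theta_U/\theta_{\zz^r}$ is holomorphic on
$H$ by Lemma \ref{lem:zeros}. As $U=U'$, Poisson summation \cite[Ch.~VII, Proposition 15]{serre}
applied to a translated Gaussian gives
$$\sum_{x\in U}e^{2\pi i\,x\cdot a}\,e^{-\pi i|x|^2/z}=(z/i)^{r/2}\,\theta_{U+a}(z)
\qquad(a\in\rr^r).$$
For $a=0$ the left side is $\theta_U(-1/z)$. For $a=w/2$, with $w$ characteristic, it is
$\theta_U(1-1/z)$. The same formulas hold for $\zz^r$, and both theta series have period 2. Hence
$$R(z+2)=R(z)=R(-1/z),\qquad
R(\pm1-1/z)=\frac{\theta_{U+w/2}(z)}{\theta_{\zz+1/2}(z)^r}.$$
By hypothesis all vectors in $U+w/2$ have square at least $r/4$, and the leading term of the
denominator is $2^re^{\pi irz/4}$. So as $\im z\to\infty$, uniformly in $\re z$, the function
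$R(\pm1-1/z)$ tends to a finite limit $c$. Also $R(z)\to1$.

Consider the triangle
$$D=\{z\in H:\ |\re z|\le1,\ |z|\ge1\},$$
with ideal vertices $1$, $-1$ and $i\infty$. If $\pm1-1/z$ lies in $D$ then $|\re z|\le\frac12$,
so $\im z\to\infty$ as this point tends to $\pm1$. It follows that $G=(R-1)(R-c)$ tends to zero at
all three vertices from within $D$. Thus $|G|$ attains its maximum over $D$ at some $z_0\in D$.

The images of $D$ under $z\mapsto z\pm2$ and $z\mapsto-1/z$ adjoin $D$ along its three sides, and
together with $D$ they cover a neighbourhood of $z_0$. These maps preserve $G$, so $z_0$ is a local
maximum of $|G|$ on $H$. By the maximum principle $G$ is constant, and hence zero. Then $R$ takes
at most two values, so it is constant too, and $R=1$. Comparing coefficients of $e^{\pi iz}$ in
$\theta_U=\theta_{\zz^r}$ shows that $U$ has $2r$ unit vectors. Now apply (\ref{eqn:split}).
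\end{proof}

\section{Determinant three}
\label{sec:det3}

Throughout this section $L$ is a lattice of rank $n$ and determinant 3. Let $m_0$ be the least
square of a characteristic vector of $L$, and let $m$ be the least square of a characteristic
covector. For the diagonal lattice $\Delta=(n-1)\langle1\rangle\oplus\langle3\rangle$ we have
$m_0=(n-1)+3$ and $m=(n-1)+\frac13$. The last sentence of the next theorem is
\cite[Theorem 3.1]{det3}.

\begin{theorem}
\label{thm:det3}
We have $m_0+3m\le4n$, with equality if and only if $L\cong\Delta$. In particular $m_0\le n+2$ or
$m\le n-\frac23$, and if $L\not\cong\Delta$ then one of these holds strictly.
\end{theorem}

The proof uses the {\it tetracode} (see \cite[Ch.~3]{cs}),
$$C=\{(a,\ b,\ a+b,\ a-b):\ a,b\in\ff_3\}\subset\ff_3^4.$$
Any two of its words are orthogonal, because
$$aa'+bb'+(a+b)(a'+b')+(a-b)(a'-b')=3(aa'+bb')=0.$$
Each of its eight nonzero words has exactly one zero entry, because the four coordinates vanish on
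the four different lines through the origin of $\ff_3^2$.

Fix $v\in L'\setminus L$. For $x\in L'$ define $\bar x\in\ff_3$ by $x\equiv\bar xv\pmod L$. Then
$3|v|^2=3v\cdot v$ is an integer, and
\begin{equation}
\label{eqn:link}
x\cdot y\equiv\bar x\,\bar y\,|v|^2\pmod\zz\qquad(x,y\in L').
\end{equation}
In particular all squares in $L'$ lie in $\frac13\zz$. In the orthogonal sum of four copies of
$L'$, let
$$U=\{(x_1,x_2,x_3,x_4):\ (\bar x_1,\bar x_2,\bar x_3,\bar x_4)\in C\}.$$
By (\ref{eqn:link}) and the orthogonality of codewords, $U$ is integral. It contains $L^4$ with
index 9, so $\det U=3^4/9^2=1$. Thus $U$ is a unimodular lattice of rank $4n$. (It is the
determinant 3 case of the construction in \cite[Proposition 3.1]{general}.)

\begin{lemma}
\label{lem:units}
At most eight unit vectors of $U$ lie outside $L^4$.
\end{lemma}

\begin{proof}
We show that such a vector is determined by its codeword, which is nonzero. Three of its
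components lie outside $L$ and so have square at least $\frac13$. Hence these three have square
exactly $\frac13$, and the remaining component is $0$. But a coset of $L$ in $L'$ contains at most
one vector of square $\frac13$. Indeed, if $x$ and $y$ are two such vectors, then
$x\cdot y\equiv|x|^2=\frac13\pmod\zz$ and $|x\cdot y|\le\frac13$. This forces $x\cdot y=\frac13$,
so $|x-y|^2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det3}]
In view of (\ref{eqn:key}), it is enough to show that $m_0+3m\ge4n$ implies $L\cong\Delta$.

Let $w=(y_1,y_2,y_3,y_4)$ be a characteristic vector of $U$. Pairing $w$ with the four copies of
$L$ in $U$ shows that each $y_i$ is a characteristic covector of $L$. The codeword of $w$ has a
zero entry, so some $y_i$ lies in $L$ and is a characteristic vector. Therefore
$$|w|^2\ge m_0+3m\ge4n.$$
By Theorem \ref{thm:elkies}, $U$ has $8n$ unit vectors. By Lemma \ref{lem:units}, at least $8n-8$
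of them lie in $L^4$. A unit vector of $L^4$ lies in a single summand, so $L$ has at least $2n-2$
unit vectors. By (\ref{eqn:split}) it splits off $\zz^{n-1}$. The complement has rank 1 and
determinant 3, so $L\cong\Delta$.
\end{proof}

\section{Applications}
\label{sec:app}

We now return to four-manifolds. We prove the sharper inequality
\begin{equation}
\label{eqn:sharp}
d(Y,\spinct_0)+3\max_{\spinct\in\spinc(Y)}d(Y,\spinct)\ge0,
\end{equation}
with equality only if the intersection form of $X$ is diagonal. This implies Theorem
\ref{thm:top}, since $-\frac12+3\cdot\frac16=0$.

\begin{proof}[Proof of Theorem \ref{thm:top}]
The passage from lattices to correction terms follows \cite{det3}. Let $L$ be $H_2(X;\zz)$ modulo
torsion, with the negative of the intersection form, and let $n=b_2(X)$. Then $L'$ is $H^2(X;\zz)$
modulo torsion, and $L\subset L'$ is the image of $H^2(X,Y;\zz)$. Whenever $|H_1(Y;\zz)|$ is
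square-free it equals $\det L$ (see for example \cite[Lemma 3.1]{gl}), so here $\det L=3$.

The cokernel of $H^2(X,Y;\zz)\to H^2(X;\zz)$ injects into $H^2(Y;\zz)\cong\zz/3$ and maps onto
$L'/L\cong\zz/3$. Both maps are therefore isomorphisms, and a class in $H^2(X;\zz)$ whose image
lies in $L$ restricts to zero on $Y$.

The first Chern classes of $\spinc$ structures on $X$ form a coset of $2H^2(X;\zz)$, which maps
onto the set of characteristic covectors. If $c_1(\spincs)$ maps to a characteristic vector, then
$c_1(\spincs|_Y)=0$ by the previous paragraph. Since $H^2(Y;\zz)$ has no 2-torsion, this means that
$\spincs|_Y=\spinct_0$. Now (\ref{eqn:d}) gives
$$4d(Y,\spinct_0)\ge n-m_0,\qquad 4\max_{\spinct\in\spinc(Y)}d(Y,\spinct)\ge n-m.$$
Add three times the second inequality to the first. Theorem \ref{thm:det3} then yields
(\ref{eqn:sharp}) and the statement about equality.
\end{proof}

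\begin{remark}
The square of a characteristic vector of a positive-definite unimodular lattice is congruent to
the rank modulo $8$ \cite[Ch.~V, Theorem 2]{serre}. With this extra input, the weaker assumption
$m_0+3m>4n-8$ already gives $|w|^2\ge4n$ in the proof of Theorem \ref{thm:det3}. Hence every
nondiagonal lattice of determinant $3$ satisfies
$$4m\le m_0+3m\le4n-8.$$
The resulting bound $m\le n-2$ implies the determinant $3$ case of \cite[Theorem 1]{general}. It
is attained by $\zz^{n-2}\oplus A_2$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{cs}
J.~H. Conway and N.~J.~A. Sloane, {\it Sphere packings, lattices and groups}, third edition,
Springer, New York, 1999.

\bibitem{elkies}
N.~D. Elkies, {\it A characterization of the $\zz^n$ lattice}, Math. Res. Lett. {\bf 2} (1995),
321--326.

\bibitem{gl}
M.~Golla and K.~Larson, {\it 3-manifolds that bound no definite 4-manifold}, arXiv:2012.12929.

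\bibitem{det3}
B.~Owens and S.~Strle, {\it A characterisation of the $n\langle1\rangle\oplus\langle3\rangle$ form
and applications to rational homology spheres}, Math. Res. Lett. {\bf 13} (2006). Numbering as in
arXiv:math/0312266.

\bibitem{general}
B.~Owens and S.~Strle, {\it A characterisation of the $\zz^n\oplus\zz(\delta)$ lattice and definite
nonunimodular intersection forms}, Amer. J. Math. {\bf 134} (2012). Numbering as in
arXiv:0802.1495.

\bibitem{ozsz}
P.~Ozsv\'ath and Z.~Szab\'o, {\it Absolutely graded Floer homologies and intersection forms for
four-manifolds with boundary}, Adv. Math. {\bf 173} (2003), 179--261.

\bibitem{serre}
J.-P. Serre, {\it A course in arithmetic}, Graduate Texts in Mathematics 7, Springer, New York,
1973.

\end{thebibliography}

\end{document}
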